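\documentclass[reqno]{amsart}
\usepackage{amssymb,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PF}{\mathrm{PF}}
\newcommand{\nPF}{\text{$n$-$\mathrm{PF}$}}
\newcommand{\nPCF}{\text{$n$-$\mathrm{PCF}$}}
\newcommand{\DCF}[1]{\text{$#1$-$\mathrm{DCF}$}}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\Ham}{\mathcal H}
\newcommand{\dee}{\mathrm d}
\DeclareMathOperator{\cl}{cl}

\title{Existentially closed Poisson fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theory of Poisson fields has no model-companion, whatever the characteristic. For every $n$, the theory of Poisson fields of rank at most $2n$ does have one. In characteristic $0$, a nonempty class of Poisson fields defined by identities has a model-companion exactly when one of the identities is nontrivial. The theory of its existentially closed members is then decidable; otherwise it is $\Pi^1_1$-complete. The main tool is an extension theorem for partially defined brackets, which also shows that separable extensions of a Poisson field can be amalgamated.
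\end{abstract}

\maketitle

Suppose that some of the Poisson brackets of a family of independent quantities are prescribed, and the others are left open. Can the table be completed in a larger field? Each missing bracket calls for a new element, and each new element brings new instances of the Jacobi identity. We show (Theorem~\ref{thm:ext}) that these later instances never cause trouble: it is enough that the identity can be verified, from the given data, on the triples whose three brackets were all prescribed. This lets us determine which of the natural theories of Poisson fields have model-companions.

We write $\PF$ for the theory of Poisson fields, and $\nPF$ for the theory of those of rank at most $2n$; a subscript fixes the characteristic. Le\'on S\'anchez and Moosa \cite[\S2.3]{LM} showed that, in characteristic $0$, the theory of fields with an arbitrary biderivation has no model-companion. Poisson brackets are their motivating example, but their constructions do not preserve the Jacobi identity, and as far as we know the question for $\PF$ has remained open. We prove that $\PF$ has no model-companion in any characteristic (Theorem~\ref{thm:none}), although $\PF_0$ has the amalgamation property (Theorem~\ref{thm:ap}). For $\nPF$ with $n>0$ the situation is reversed: there is a model-companion (Theorem~\ref{thm:companion}), and amalgamation fails.

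Notation and quoted results are collected in \S\ref{sect:back}. In \S\ref{sect:finite} we reduce brackets of finite rank to commuting derivations, and deduce a basis theorem for Poisson algebras with an identity. In \S\ref{sect:arbitrary} we explain why the earlier arguments do not reach arbitrary Poisson fields. In \S\ref{sect:ext} we prove the extension theorem and draw its consequences.

\section{Logical and algebraic background}\label{sect:back}

All of the theories whose model-companions we seek have $\forall\exists$ axioms. A model of such a theory $T$ is \textbf{existentially closed} if it contains a solution of every finite system of equations and inequations over itself that has a solution in a larger model. Every model of $T$ has an existentially closed extension, and elementary substructures of existentially closed models are existentially closed. If the existentially closed models form an elementary class, then their theory is the \textbf{model-companion} of $T$; otherwise $T$ has no model-companion. A model-companion is complete exactly when $T$ has joint embedding, and it is a model-completion exactly when $T$ has amalgamation. For all of this see \cite{ES} and \cite[Ch.~8]{Hodges}.

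\begin{theorem}[McGrail \cite{McGrail} in characteristic $0$; Pierce \cite{Pierce} in general]\label{thm:dcf}
The theory of fields with $m$ commuting derivations has a model-companion, $\DCF{m}$. The theory $\DCF{m}_0$ is decidable and $\omega$-stable.
\end{theorem}

When $m=0$, we mean the theory of algebraically closed fields. Each theory $\DCF{m}_p$, where $p$ is prime or $0$, is complete. Indeed, the tensor product of two differential fields over the prime field is a reduced differential ring, so its localization at a minimal prime is a differential field containing both.

Throughout, $\F$ is the prime field, and $\Omega_B$ is the module of differentials of a commutative algebra $B$ over $\F$. A \textbf{differential basis} of a field $K$ is a subset $X$ whose differentials form a basis of $\Omega_K$. Partial derivatives are then defined by
\[
\dee b=\sum_{x\in X}\frac{\partial b}{\partial x}\,\dee x .
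\]
If $F$ is a subfield of $K$, let $K\dee F$ be the span of $\dee F$ in $\Omega_K$, and let
\[
\cl_K(F)=\{b\in K\colon \dee b\in K\dee F\}.
\]
This is the relative algebraic closure of $F$ in characteristic $0$, and it is $K^p(F)$ in characteristic $p$. If $K/F$ is separable, then every differential basis of $F$ extends to one of $K$ \cite[\S\S25--26]{Matsumura}.

A \textbf{bracket} on $B$ is an alternating map $\{\cdot,\cdot\}\colon B\times B\to B$ that is a derivation in each argument; equivalently, it is an alternating bilinear form on $\Omega_B$. The \textbf{Hamiltonian} of $a$ is the derivation $H_a=\{a,\cdot\}$. The \textbf{Jacobiator} is given by
\begin{equation}\label{eqn:J}
\begin{split}
J(a,b,c)&=\{a,\{b,c\}\}+\{b,\{c,a\}\}+\{c,\{a,b\}\}\\
&=\bigl([H_a,H_b]-H_{\{a,b\}}\bigr)c .
\end{split}
\end{equation}
It is alternating, and a derivation in each argument. The bracket is \textbf{Poisson} if $J=0$, and this need only be checked on a set whose differentials generate $\Omega_B$. In particular, a Poisson bracket on a domain extends uniquely to a Poisson bracket on the field of fractions, and then to any separable algebraic extension. Two elements \textbf{commute} if their bracket is $0$, and an element is \textbf{central} if its Hamiltonian is $0$. The signature of $\PF$ is that of rings, with a symbol for the bracket.

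\section{Fields with a bracket of finite rank}\label{sect:finite}

For a Poisson field $K$, let $\Ham(K)$ be the $K$-span of the Hamiltonians. By~\eqref{eqn:J} it is closed under commutators. Its dimension is the \textbf{rank} of $K$. This is also the rank of the alternating form on $\Omega_K$, so it is even or infinite. The theory $\nPF$ is obtained from $\PF$ by adding the universal axiom $\det(\{a_i,b_j\})_{0\le i,j\le 2n}=0$.

We can always raise a finite rank by $2$: adjoin indeterminates $u$ and $v$ that commute with $K$ and satisfy $\{u,v\}=1$. Central elements of $K$ stay central.

\subsection{Charts}

Suppose $K$ has rank $2n$. A \textbf{chart} is a tuple $\bm a=(a_i\colon i<2n)$ for which the matrix $P=(\{a_i,a_j\})$ is invertible. One obtains a chart by choosing elements whose differentials form a basis of $\Omega_K$ modulo the radical of the form. A chart determines derivations
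\begin{equation}\label{eqn:D}
D_j=\sum_i(P^{-1})_{ji}H_{a_i},
\end{equation}
and $D_ja_l$ is $1$ if $j=l$, and otherwise $0$.

\begin{lemma}\label{lem:chart}
Let $K$ have rank $2n$, with a chart $\bm a$. On every Poisson extension $L$ of rank $2n$, the derivations~\eqref{eqn:D} commute, and
\begin{equation}\label{eqn:br}
\{b,c\}=\sum_{i,j}P_{ij}\cdot D_ib\cdot D_jc .
\end{equation}
Conversely, if $L$ is a field extension to which the $D_j$ extend as commuting derivations, then~\eqref{eqn:br} makes $L$ a Poisson extension of rank $2n$ in which~\eqref{eqn:D} holds.
\end{lemma}

\begin{proof}
The $D_j$ form a basis of $\Ham(L)$, and each $E$ in $\Ham(L)$ is $\sum_jE(a_j)D_j$. Since $[D_i,D_j]$ belongs to $\Ham(L)$ and kills $\bm a$, it is $0$. Also $H_b=\sum_j\{b,a_j\}D_j$, and $\{b,a_j\}=-H_{a_j}b=\sum_iP_{ij}D_ib$. This gives~\eqref{eqn:br}.

Conversely, \eqref{eqn:br} defines a bracket that extends the one on $K$ and satisfies~\eqref{eqn:D}. Its Hamiltonians have the same $L$-span as the $D_j$. By~\eqref{eqn:J}, the derivation $J(b,c,\cdot)$ lies in this span, so $J(b,c,e)=\sum_lJ(b,c,a_l)D_le$. The same applies to the other two arguments. Thus $J$ is determined by its values on $\bm a$, and these are $0$.
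\end{proof}

\begin{theorem}\label{thm:companion}
A model $K$ of $\nPF$ is existentially closed if and only if it has rank $2n$ and, for some chart (equivalently, for every chart),
\[
(K,D_0,\dots,D_{2n-1})\models\DCF{2n}.
\]
Hence $\nPF$ has a model-companion, $\nPCF$.
\end{theorem}

\begin{proof}
Since the rank can be raised, an existentially closed model contains a chart of length $2n$. Now let $K$ be any model with such a chart. By Lemma~\ref{lem:chart}, the extensions of $K$ as a model of $\nPF$ are the same as its extensions as a differential field. Formulas~\eqref{eqn:D} and~\eqref{eqn:br} translate systems over $K$ from either signature into the other. So the two notions of existential closedness agree. By Theorem~\ref{thm:dcf}, the stated condition is first-order: we assert that a chart exists, and, for each axiom of $\DCF{2n}$, that it holds for every chart.
\end{proof}

When $n>0$, this model-companion is not a model-completion. The field $\F(c)$ with zero bracket has an extension of rank $2n$ in which $c$ is central, and another in which $c$ is not. By~\eqref{eqn:br}, the two cannot be amalgamated in rank $2n$.

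\subsection{Darboux coordinates}

The usual proof of Darboux's theorem works in models of $\nPCF$, even in positive characteristic, because of the following.

\begin{lemma}\label{lem:linear}
Let $(K,D_0,\dots,D_{m-1})\models\DCF{m}$, and let $(E_j\colon j<m)$ be obtained from $(D_j\colon j<m)$ by an invertible matrix over $K$. Suppose $s<m$, and $E_0,\dots,E_{s-1}$ commute. For all $\gamma_j$ in $\F$, there is $u$ in $K$ such that $E_ju=\gamma_j$ when $j<s$, and $E_su\ne0$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the ring $K[D_0,\dots,D_{m-1}]$ of formal differential operators. Passing to symbols shows that the monomials $E_{m-1}^{\alpha_{m-1}}\cdots E_0^{\alpha_0}$ form a left $K$-basis of $\mathcal D$. Hence $\mathcal D$ is a free right module over the polynomial ring $R=\F[E_0,\dots,E_{s-1}]$.

Make $V=\F e\oplus\F u$ into an $R$-module by $E_je=0$ and $E_ju=\gamma_je$. Then $\mathcal D\otimes_R\F e$ is a submodule of $\mathcal D\otimes_RV$, and it maps onto $K$ by $e\mapsto1$. The pushout $N$ is a $\mathcal D$-module. It has a $K$-basis consisting of $e$, which is now killed by every $D_j$, and the $\theta u$, where $\theta$ ranges over the ordered monomials in $E_s,\dots,E_{m-1}$. The $D_j$ act as commuting derivations on $\operatorname{Sym}_K(N)/(e-1)$, which is the polynomial ring over $K$ in the $\theta u$. So our system has a solution in a differential field extension, and therefore in $K$.
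\end{proof}

\begin{theorem}\label{thm:darboux}
The models of $\nPCF$ are exactly the Poisson fields obtained from models of $\DCF{2n}$ by setting
\begin{equation}\label{eqn:std}
\{b,c\}=\sum_{i<n}(D_ib\cdot D_{n+i}c-D_{n+i}b\cdot D_ic).
\end{equation}
Hence each $\nPCF_p$ is complete, and $\nPCF_0$ is decidable and $\omega$-stable.
\end{theorem}

\begin{proof}
A model of $\DCF{2n}$ contains a tuple $\bm a$ such that $(D_ia_j)$ is the identity matrix. This is a chart for the Poisson bracket~\eqref{eqn:std}, and it determines the given derivations. So Theorem~\ref{thm:companion} applies.

Conversely, let $K\models\nPCF$. Suppose $r<n$, and we have $u_i$ and $v_i$, for $i<r$, such that $\{u_i,v_i\}=1$ and all other pairs commute. The $2r$ Hamiltonians of these elements commute with one another, and no nontrivial linear combination of them kills all of the $u_i$ and $v_i$. We apply Lemma~\ref{lem:linear} twice, using any chart. First we get a noncentral $v_r$ that commutes with the $u_i$ and $v_i$. Then $H_{v_r}$ commutes with the earlier Hamiltonians and is linearly independent of them. So we get $u_r$ that commutes with the $u_i$ and $v_i$ for $i<r$ and satisfies $H_{v_r}u_r=-1$. After $n$ steps we have a chart for which~\eqref{eqn:br} is~\eqref{eqn:std}.
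\end{proof}

\subsection{Identities}

In this subsection the characteristic is $0$. An \textbf{identity} is an equation $f=0$, required for all values of the variables, where $f$ belongs to a free Poisson algebra. It is \textbf{nontrivial} if $f\neq0$. Coefficients are rational unless another ground field is named.

\begin{theorem}[Farkas \cite{Farkas}]\label{thm:farkas}
If a Poisson algebra over a field $C$ of characteristic $0$ satisfies a nontrivial identity, then for some $s$ it satisfies an identity
\begin{equation}\label{eqn:cust}
\sum_{\mu}\alpha_\mu\prod_{\{i,j\}\in\mu,\ i<j}\{z_i,z_j\}=0,
\end{equation}
where $\mu$ ranges over the partitions of $\{0,\dots,2s-1\}$ into pairs, and the $\alpha_\mu$ in $C$ are not all $0$.
\end{theorem}

The left side of~\eqref{eqn:cust} is a multilinear form in the $\dee z_i$. So the identity passes from a domain to its field of fractions. It also forces a field to have rank less than $2s$: otherwise we could substitute $s$ mutually orthogonal hyperbolic pairs of differentials, arranged according to any given $\mu$, and obtain $\alpha_\mu=0$.

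\begin{theorem}\label{thm:identities}
Suppose a set of identities has a nontrivial member and holds in some model of $\PF_0$. Then, modulo $\PF_0$, it axiomatizes $\nPF_0$ for some $n$.
\end{theorem}

\begin{proof}
Choose one field satisfying the identities for each rank that occurs, and apply Theorem~\ref{thm:farkas} to the product. This shows that there is a greatest such rank, $2n$. Let $K$ attain it, with a chart $\bm a$, and let $L$ be a model of $\DCF{2n}$ extending the associated differential field.

By~\eqref{eqn:br}, each of our identities is expressed in $L$ by a differential polynomial over $K$, say of order at most $N$, that vanishes on $K$. For each variable substitute $z=\sum_{|\alpha|\le N}t_\alpha\bm a^\alpha$, where $t_\alpha\in\Q$. The tuple $(D^\beta z\colon|\beta|\le N)$ is the image of $(t_\alpha)$ under a triangular matrix with diagonal entries $\alpha!$. Such tuples are therefore Zariski-dense, and the differential polynomial is $0$. Thus the identities hold in $L$, which is a model of the complete theory $\nPCF_0$. They hold then in all models of $\nPCF_0$, and so in all models of $\nPF_0$.
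\end{proof}

Le\'on S\'anchez and Sierra \cite{LS} prove a basis theorem for symmetric algebras of certain graded Lie algebras. Theorem~\ref{thm:darboux} gives one under a different hypothesis.

\begin{corollary}
Let $A$ be finitely generated as a Poisson algebra over a field $C$ of characteristic $0$. If $A$ satisfies a nontrivial identity, then it has the ascending chain condition on radical Poisson ideals.
\end{corollary}

\begin{proof}
Write $A$ as a quotient of the free Poisson algebra $\Phi$ on a finite tuple $\bm z$. By Theorem~\ref{thm:farkas} there is $n$ such that, for every prime Poisson ideal $\mathfrak p$, the fraction field of $A/\mathfrak p$ has rank at most $2n$. By raising the rank and then using Lemma~\ref{lem:chart}, we embed this field in a model of $\nPCF$ in which $C$ is central.

Let $\rho$ be the natural homomorphism from $\Phi$ to the differential polynomial ring $C\{\bm z\}$ with $2n$ derivations and the bracket~\eqref{eqn:std}. By Theorem~\ref{thm:darboux}, the preimage of $\mathfrak p$ in $\Phi$ is the preimage under $\rho$ of a prime differential ideal. A radical Poisson ideal is the intersection of its minimal primes, and these are Poisson. So its preimage $I$ in $\Phi$ is $\rho^{-1}(I')$, where $I'$ is the radical differential ideal generated by $\rho(I)$. The ideals $I'$ satisfy the ascending chain condition, by the Ritt--Raudenbush theorem \cite[\S III.4]{Kolchin}.
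\end{proof}

\section{Fields with an arbitrary bracket}\label{sect:arbitrary}

\subsection{Earlier arguments}

The proof in \cite[\S2.3]{LM} runs as follows. Given a field $K$ of characteristic $0$ with a biderivation, and a transcendental $c$ in $K$, choose a derivation $D$ of $K$ with $Dc\ne0$, and adjoin an indeterminate that acts on $K$ as $D$. So in an existentially closed model, every central element is algebraic, and compactness rules out a model-companion.

We shall use the same final step in characteristic $0$. The difficulty is in the extension. For Poisson manifolds, the corresponding construction is symplectic realization \cite{Weinstein}, which is carried out in finite dimension by integrating vector fields. An existentially closed Poisson field, however, has infinite rank, so neither that construction nor Lemma~\ref{lem:chart} applies to it. In characteristic $p$ the final step fails too, since the centre will turn out to be the definable set $K^p$.

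\subsection{An obstruction}

If an indeterminate is to act on $K$ as $D$, then the Jacobi identity requires $D$ to be a derivation of the bracket as well. There may be no such $D$ that moves $c$. Let $K=\Q(c,x,y)$, where $c$ is central and $\{x,y\}=cxy$. The centre is $\Q(c)$. Suppose $D$ is a derivation of both product and bracket, and write $Dx=\xi x$ and $Dy=\eta y$. Applying $D$ to the defining relation gives
\[
Dc=c\Bigl(x\frac{\partial\xi}{\partial x}+y\frac{\partial\eta}{\partial y}\Bigr).
\]
Expanded in $\Q(c)((x))((y))$, the right side has constant term $0$. But $D$ preserves the centre, so $Dc\in\Q(c)$. Hence $Dc=0$.

We shall therefore let the brackets of the new element with $K$ be new elements themselves, and continue in this way indefinitely.

\section{Extension of brackets}\label{sect:ext}

\subsection{Terminology}

A \textbf{partial bracket} on a field $A$ consists of a differential basis $X$, a reflexive and symmetric relation $\sim$ on $X$, and elements $c_{xy}$ of $A$, given whenever $x\sim y$, such that $c_{xx}=0$ and $c_{yx}=-c_{xy}$. A \textbf{clique} is a finite set of pairwise related elements of $X$, and a \textbf{triangle} is a clique of size $3$. The partial bracket meets the \textbf{Jacobi condition} if, for every triangle, listed in any order as $(x,y,z)$,
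\begin{enumerate}
\item\label{item:a}
$\partial c_{yz}/\partial w=0$ whenever $w\not\sim x$;
\item\label{item:b}
the sum of $\sum_{w\sim x}(\partial c_{yz}/\partial w)\,c_{xw}$ over the cyclic permutations of $(x,y,z)$ is $0$.
\end{enumerate}
The first clause says that the data determine $\{x,\{y,z\}\}$. The second says that the resulting value of $J(x,y,z)$ is $0$.

Let $\g$ be the Lie algebra over $\F$ generated by $X$, subject only to the relations $[x,y]=0$ for $x\sim y$. It is graded by length, as $\g_1\oplus\g_2\oplus\cdots$. The space $\g_1$ has the basis $X$, and $\g_2$ has a basis with one element $[x,y]$ for each unordered pair of unrelated elements.

If $M$ is a $\g$-module, the Chevalley--Eilenberg complex has the spaces $C^q=\operatorname{Hom}_{\F}(\bigwedge^q\g,M)$ and the differential
\begin{equation}\label{eqn:CE}
\begin{split}
\delta\phi(a_0,\dots,a_q)={}&\sum_i(-1)^ia_i\cdot\phi(\dots,\widehat{a_i},\dots)\\
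&+\sum_{i<j}(-1)^{i+j}\phi([a_i,a_j],\dots,\widehat{a_i},\dots,\widehat{a_j},\dots).
\end{split}
\end{equation}
Let $Z^q$ consist of the cochains that vanish at $(x_1,\dots,x_q)$ whenever $\{x_1,\dots,x_q\}$ is a clique. The next lemma is a form of the Koszul property of partially commutative algebras, which goes back to Cartier and Foata \cite{CF} and Fr\"oberg \cite{Froberg}. We include the short proof.

\begin{lemma}\label{lem:exact}
The spaces $Z^q$ form an exact subcomplex.
\end{lemma}

\begin{proof}
The enveloping algebra $U$ of $\g$ is the monoid algebra of $W$, the monoid of words on $X$ modulo interchange of adjacent related letters. We have $C^q=\operatorname{Hom}_U(P_q,M)$, where $P_q=U\otimes\bigwedge^q\g$ is the standard free resolution of $\F$ \cite[\S7.7]{Weibel}. Let $Q_q$ be the submodule of $P_q$ generated by the wedge products of cliques. The $Q_q$ form a subcomplex, with differential
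\[
u\otimes x_1\wedge\dots\wedge x_q\longmapsto
\sum_i(-1)^{i-1}ux_i\otimes x_1\wedge\dots\wedge\widehat{x_i}\wedge\dots\wedge x_q .
\]
So $Q$ is a direct sum of complexes of vector spaces $Q(w)$, for $w$ in $W$, where $Q(w)$ is spanned by the elements displayed on the left with $u\in W$ and $ux_1\cdots x_q=w$.

Let $S(w)$ be the set of letters $x$ such that $w\in Wx$. These are the letters of $w$ whose last occurrence is followed only by letters related to them. Hence $S(w)$ is a clique. For a clique $\{x_1,\dots,x_q\}$, the equation $ux_1\cdots x_q=w$ is soluble exactly when the clique is included in $S(w)$. The solution is then unique, being obtained by deleting the last occurrence of each $x_i$. Thus $Q(w)$ is the augmented chain complex of the simplex on $S(w)$, and it is exact unless $w$ is the empty word.

It follows that $Q$ too is a resolution of $\F$, and so $P/Q$ is exact. As $P/Q$ consists of free $U$-modules and is bounded below, it is split exact. Therefore $Z=\operatorname{Hom}_U(P/Q,M)$ is exact.
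\end{proof}

\subsection{A sufficient condition}

We shall obtain the desired bracket by perturbing the linear bracket of $\g$. The scheme of removing obstructions one degree at a time, with a Koszul property to show that only the first ones matter, is familiar from the Poincar\'e--Birkhoff--Witt theorem of Braverman and Gaitsgory \cite{BG}. Here the prescribed brackets are arbitrary elements of $A$, so the grading must give all of $A$ the degree $0$.

\begin{theorem}\label{thm:ext}
Suppose a partial bracket on a field $A$, of any characteristic, meets the Jacobi condition. Then some polynomial ring $B$ over $A$ has a Poisson bracket such that
\begin{enumerate}
\item
$\{x,y\}=c_{xy}$ whenever $x\sim y$;
\item\label{item:free}
if $b\in A$ and $y\in X$, and $\partial b/\partial x\ne0$ for some $x$ in $X$ with $x\not\sim y$, then $\{b,y\}\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $B=A\otimes_{\F}\operatorname{Sym}(\g_2\oplus\g_3\oplus\cdots)$. We regard $\g$ as a subspace of $B$, identifying $\g_1$ with the $\F$-span of $X$ in $A$. Since $X$ is a differential basis, $\Omega_B\cong B\otimes_{\F}\g$. Hence every alternating $q$-linear map from $\g$ to $B$ extends uniquely to an alternating map on $B$ that is a derivation in each argument. We identify the two. In particular, the Lie bracket of $\g$ gives a bracket $\pi_0$ on $B$. This is Poisson, because its Jacobiator vanishes on $\g$. It makes $B$ a $\g$-module, and we apply Lemma~\ref{lem:exact} with $M=B$.

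Grade $B$ by \textbf{weight}, giving $A$ the weight $0$ and $\g_d$ the weight $d-1$. No nonzero element has negative weight. A cochain has weight $s$ if it takes homogeneous arguments of total weight $t$ to elements of weight $t+s$. If this holds for arguments in $\g$, then by the Leibniz rule it holds for arguments in $B$. The bracket $\pi_0$ has weight $1$, so $\delta$ raises weights by $1$. Every cochain is a pointwise finite sum of homogeneous components, and the components of an element of $Z^q$ are in $Z^q$. So by Lemma~\ref{lem:exact}, a cocycle of weight $s$ in $Z^3$ is the coboundary of a cochain of weight $s-1$ in $Z^2$.

We need two formal identities. For brackets $\alpha$ and $\beta$, put
\[
(\alpha\circ\beta)(a,b,c)=\alpha(a,\beta(b,c))+\alpha(b,\beta(c,a))+\alpha(c,\beta(a,b)).
\]
By~\eqref{eqn:CE}, on arguments from $\g$ we have
\begin{equation}\label{eqn:delta}
\delta\psi=\pi_0\circ\psi+\psi\circ\pi_0 .
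\end{equation}
Also, the Jacobiator $J=\pi\circ\pi$ of any bracket $\pi$ satisfies, for all $a_0,\dots,a_3$,
\begin{multline}\label{eqn:bianchi}
\sum_i(-1)^i\pi\bigl(a_i,J(\dots,\widehat{a_i},\dots)\bigr)\\
+\sum_{i<j}(-1)^{i+j}J\bigl(\pi(a_i,a_j),\dots,\widehat{a_i},\dots,\widehat{a_j},\dots\bigr)=0 .
\end{multline}
Indeed, on expanding, the six terms of the shape $\pi(\pi(a,b),\pi(c,e))$ cancel in pairs. Each term of the shape $\pi(a,\pi(b,\pi(c,e)))$ occurs once in each sum, with opposite signs. No division is involved, so the characteristic is irrelevant.

We now construct brackets $\pi_j$, for $j\ge1$, with Jacobiators $J_j$, such that
\begin{itemize}
\item[(i)] $\pi_j-\pi_0$ is a finite sum of cochains of weight at most $0$;
\item[(ii)] $\pi_j(x,y)=c_{xy}$ whenever $x\sim y$;
\item[(iii)] all components of $J_j$ have weight at most $2-j$.
\end{itemize}
Extend $X$ to a homogeneous basis of $\g$. Let $\gamma(x,y)=c_{xy}$ when $x\sim y$, and let $\gamma$ be $0$ on all other pairs of basis elements. Then $\gamma$ has weight $0$. The bracket $\pi_1=\pi_0+\gamma$ satisfies (i) and (ii), and it satisfies (iii) because $\pi_0\circ\pi_0=0$.

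Suppose $\pi_j$ is given. If $\{x,y,z\}$ is a triangle, then by (ii) and clause~\eqref{item:a} of the Jacobi condition,
\[
\pi_j(x,\pi_j(y,z))=\sum_{w\in X}\frac{\partial c_{yz}}{\partial w}\,\pi_j(x,w)
=\sum_{w\sim x}\frac{\partial c_{yz}}{\partial w}\,c_{xw}.
\]
So $J_j\in Z^3$, by clause~\eqref{item:b}. Let $\phi$ be the component of $J_j$ of weight $2-j$. Apply~\eqref{eqn:bianchi} to $\pi_j$, with arguments in $\g$. By (i) and (iii), the component of weight $3-j$ of this identity is $\delta\phi=0$. Hence $\phi=-\delta\psi_j$ for some $\psi_j$ in $Z^2$ of weight $1-j$. Put $\pi_{j+1}=\pi_j+\psi_j$. Then (i) and (ii) persist, and
\[
J_{j+1}=J_j+\pi_j\circ\psi_j+\psi_j\circ\pi_j+\psi_j\circ\psi_j .
\]
No component on the right has weight above $2-j$, and the last term has weight $2-2j$, which is at most $1-j$. By~\eqref{eqn:delta}, the component of weight $2-j$ is, on $\g$, equal to $\phi+\delta\psi_j=0$. Since $J_{j+1}$ is a derivation in each argument, (iii) holds for $j+1$.

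For fixed $a$ and $b$ in $B$, we have $\psi_j(a,b)=0$ for large $j$, because its components would have negative weight. So the $\pi_j$ stabilize pointwise to a bracket $\pi$. For fixed $a$, $b$, and $c$, the Jacobiator of $\pi$ at $(a,b,c)$ is $J_j(a,b,c)$ for large $j$, and by (iii) this is $0$ for large $j$. Thus $\pi$ is Poisson, and it has the prescribed values by (ii).

Finally, if $b\in A$ and $y\in X$, then the component of weight $1$ of $\pi(b,y)$ is
\[
\pi_0(b,y)=\sum_{x\not\sim y}\frac{\partial b}{\partial x}\,[x,y].
\]
The $[x,y]$ occurring here are linearly independent over $A$. This gives~\eqref{item:free}.
\end{proof}

\subsection{Amalgamation and centralizers}

The first consequence is a Poisson analogue of Cohn's amalgamation theorem for skew fields \cite{Cohn}.

\begin{theorem}\label{thm:ap}
If Poisson fields $L_0$ and $L_1$ are separable extensions of a common Poisson subfield $F$, then they embed over $F$ in one Poisson field. In particular, $\PF_0$ has amalgamation and joint embedding.
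\end{theorem}

\begin{proof}
The ring $L_0\otimes_FL_1$ is reduced, so its localization $A$ at a minimal prime is a field. Choose a differential basis $Y$ of $F$, and extend it to a differential basis $Y\sqcup Y_i$ of $L_i$. Since $\Omega_A$ is the pushout of the spaces $A\otimes\Omega_{L_i}$ over $A\otimes\Omega_F$, the set $X=Y\sqcup Y_0\sqcup Y_1$ is a differential basis of $A$.

Let $x\sim y$ when both are in $Y\cup Y_i$ for some $i$, and then let $c_{xy}$ be their bracket in $L_i$. Every triangle lies in some $Y\cup Y_i$, and the partial derivatives of elements of $L_i$ with respect to $Y_{1-i}$ vanish. So the Jacobi condition follows from the Jacobi identity in the $L_i$. The bracket given by Theorem~\ref{thm:ext} agrees with that of $L_i$ on a differential basis, and hence on all of $L_i$. Now take the field of fractions of $B$.
\end{proof}

Separability cannot be dropped. In characteristic $p$, an element may be noncentral in $L_0$ and a $p$th power in $L_1$, and $p$th powers are always central.

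\begin{lemma}\label{lem:cent}
Let $F$ be a Poisson subfield of a Poisson field $K$. In some Poisson field extending $K$ there is an element $y$ such that
\[
\{b\in K\colon\{b,y\}=0\}=\cl_K(F).
\]
\end{lemma}

\begin{proof}
Choose a subset $Y$ of $F$ whose differentials form a basis of $K\dee F$, and extend it to a differential basis $X_K$ of $K$. Let $A=K(y)$, where $y$ is an indeterminate, and let $X=X_K\cup\{y\}$. Relate all elements of $X_K$ to one another, and prescribe their brackets in $K$. Relate $y$ only to itself and to the elements $x$ of $Y$, and let $c_{xy}=0$.

The Jacobi condition holds for triangles in $X_K$, since $K$ is Poisson. Any other triangle is $\{x,x',y\}$, where $x,x'\in Y$. Here $c_{xx'}\in F$, so $\partial c_{xx'}/\partial w=0$ unless $w\in Y$. The other two prescribed brackets are $0$. So clause~\eqref{item:a} holds, and every term in clause~\eqref{item:b} is $0$.

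The bracket given by Theorem~\ref{thm:ext} extends that of $K$. If $b\in\cl_K(F)$, then $\dee b$ is a linear combination of $\dee Y$, so $\{b,y\}=0$. For any other $b$ in $K$ we have $\{b,y\}\ne0$, by part~\eqref{item:free} of that theorem.
\end{proof}

For a finite tuple $\bm a$ from $K$, possibly empty, let $\cl(\bm a)$ stand for $\cl_K(F)$, where $F$ is the Poisson subfield generated by $\bm a$.

\begin{theorem}\label{thm:double}
If $K$ is an existentially closed model of $\PF$, then $b\in\cl(\bm a)$ if and only if
\[
K\models\forall y\,\Bigl(\bigwedge_i\{a_i,y\}=0\Rightarrow\{b,y\}=0\Bigr).
\]
In particular, the centre of $K$ is the field of algebraic numbers in characteristic $0$, and $K^p$ in characteristic $p$.
\end{theorem}

\begin{proof}
The kernel of $H_y$ is a Poisson subfield. So if it contains $\bm a$, it includes $F$, and then it includes $\cl_K(F)$, since $H_y$ factors through $\Omega_K$. Conversely, if $b\notin\cl(\bm a)$, then by Lemma~\ref{lem:cent} there is a counterexample $y$ in an extension, and hence in $K$. For the last statement, take $\bm a$ empty, and note that $K$ is separably closed.
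\end{proof}

\begin{theorem}\label{thm:none}
For $p$ prime or $0$, the theory $\PF_p$ has no model-companion. Hence neither has $\PF$.
\end{theorem}

\begin{proof}
If it had one, then every model would embed in an $\aleph_1$-saturated existentially closed model $K$. When $p=0$, the centre of $K$ would be a countably infinite definable set, which is impossible.

Suppose $p>0$. Let $\varepsilon_s$ be $1$ if $s$ is a square, and otherwise $0$. On the purely transcendental field $F=\F(h,a_i,b_i\colon i\in\omega)$, define
\[
\{h,a_i\}=a_{i+1},\qquad\{h,b_i\}=-b_{i+1},\qquad\{a_i,b_j\}=\varepsilon_{i+j},
\]
and $\{a_i,a_j\}=\{b_i,b_j\}=0$. On generators, the only instance of the Jacobi identity with nonzero terms is at $(h,a_i,b_j)$, where it reads $\varepsilon_{i+j+1}-\varepsilon_{i+j+1}=0$. So $F$ is a Poisson field, generated as such by $(h,a_0,b_0)$.

The matrix $(\varepsilon_{i+j})$ has infinite rank. Indeed, if $s$ is a square preceded by $N$ nonsquares, then the submatrix $(\varepsilon_{i+(s-l)})_{i,l<N}$ is triangular, with $1$ on the diagonal. Now take $K$ as above, extending $F$. Then $K\dee F$ has infinite dimension. Therefore $K^p(F)$ is the union of the chain of its proper subfields
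\[
K^p(h,a_i,b_i\colon i<N)\qquad(N\in\omega).
\]
Each of these is definable, being spanned over $K^p$ by finitely many monomials. By Theorem~\ref{thm:double}, their union is definable as well. This contradicts saturation.
\end{proof}

\subsection{Arithmetic}

In characteristic $0$ we can measure the failure exactly. The use of double centralizers to define substructures and then arithmetic is modelled on the work of Macintyre \cite{Macintyre} and of Hirschfeld and Wheeler \cite{HW} on groups and division rings. Let $C$ be the field of algebraic numbers.

\begin{lemma}\label{lem:eigen}
In a field with a derivation $D$ and including $C$, let elements $w_i$ be algebraically independent, with $Dw_i=\lambda_iw_i$ and $\lambda_i\in C$. Suppose $y$ is nonzero and algebraic over the field $E$ that the $w_i$ generate over $C$. If $Dy=\lambda y$, where $\lambda\in C$, then $\lambda$ is in the $\Q$-span of the $\lambda_i$.
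\end{lemma}

\begin{proof}
Let $y^d+e_{d-1}y^{d-1}+\dots+e_0=0$ be the minimal equation of $y$ over $E$. Apply $D-d\lambda$. The result has degree less than $d$, so its coefficients vanish. In particular, $De_0=d\lambda e_0$. Write $e_0=f/g$, for nonzero polynomials $f$ and $g$ in the $w_i$. Then $gDf-fDg=d\lambda fg$. If $\bm w^\alpha$ and $\bm w^\beta$ are the leading monomials of $f$ and $g$ in a lexicographic order, then comparing coefficients of $\bm w^{\alpha+\beta}$ gives $d\lambda=\sum_i(\alpha_i-\beta_i)\lambda_i$.
\end{proof}

\begin{theorem}\label{thm:arith}
One formula defines $\mathbb Z$ in all existentially closed models of $\PF_0$. Some of these models interpret full second-order arithmetic. The set of sentences true in all of them is $\Pi^1_1$-complete.
\end{theorem}

\begin{proof}
Let $K$ be such a model. By Theorem~\ref{thm:double}, the following condition on $\lambda$ is first-order: $\lambda\in C$, and there are $g$, $w$, and $y$ such that
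\[
wy\ne0,\qquad\{g,w\}=w,\qquad\{g,y\}=\lambda y,\qquad y\in\cl(w).
\]
If the condition holds, then $w$ is noncentral and so transcendental, and $\lambda\in\Q$ by Lemma~\ref{lem:eigen}, applied to $H_g$. Conversely, $K$ contains $g$ and $w$ with $\{g,w\}=w\ne0$, since such a pair can be adjoined so as to commute with $K$. If $\lambda=i/j$, where $j>0$, then we may take for $y$ a $j$th root of $w^i$. So the condition defines $\Q$. By Julia Robinson's theorem that $\mathbb Z$ is definable in the field $\Q$ \cite{Robinson}, we obtain a definition of $\mathbb Z$.

For parameters $g$, $h$, and $w$, let $\Sigma(g,h,w)$ be the set of primes $q$ for which there are $\lambda$ and $y$ such that
\[
\lambda^2=q,\qquad 0\ne y\in\cl(h,w),\qquad\{w,y\}=0,\qquad\{g,y\}=\lambda y .
\]
This set is definable, uniformly in the parameters and in $K$. We show that every set $S$ of primes arises in this way. List the primes as $q_0,q_1,\dots$, and let $\lambda_i$ be $\sqrt{q_i}$ if $q_i\in S$, and otherwise $0$. On the purely transcendental field $C(g,h,w_i\colon i\in\omega)$, relate all pairs of generators except $g$ and $h$, and prescribe
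\[
c_{w_iw_j}=0,\qquad c_{hw_i}=w_{i+1},\qquad c_{gw_i}=\lambda_iw_i .
\]
These values involve only the $w_i$, and each triangle contains at least two of the $w_i$. So the Jacobi condition holds, and Theorem~\ref{thm:ext} yields a Poisson field $F_S$.

Suppose $K$ includes $F_S$. The Poisson subfield generated by $h$ and $w_0$ is $\Q(h,w_i\colon i\in\omega)$. So if $y\in\cl(h,w_0)$, then $\dee y=\alpha\,\dee h+\sum_i\beta_i\,\dee w_i$ for some $\alpha$ and $\beta_i$ in $K$, and $\{w_0,y\}=-\alpha w_1$. If this bracket is $0$, then $y$ is algebraic over the field generated by the $w_i$. By Lemma~\ref{lem:eigen} and the linear independence over $\Q$ of the square roots of the primes, $\Sigma(g,h,w_0)\subseteq S$. The elements $w_i$ witness the reverse inclusion.

By joint embedding, some existentially closed model includes a copy of every $F_S$. This model interprets full second-order arithmetic. Moreover, let $\theta(S)$ be an arithmetical formula with a variable for a set of primes. Then $\theta(S)$ is true for all $S$ if and only if the sentence
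\[
\forall g\,\forall h\,\forall w\ \theta(\Sigma(g,h,w))
\]
is true in all existentially closed models of $\PF_0$. So their common theory is $\Pi^1_1$-hard. For the upper bound, by the L\"owenheim--Skolem theorem it is enough to consider models with universe $\omega$. A system over such a model is soluble in an extension exactly when it is consistent with $\PF$ and the diagram. So existential closedness is an arithmetical property of the diagram, and the common theory is $\Pi^1_1$.
\end{proof}

Together with Theorems~\ref{thm:darboux}, \ref{thm:identities}, and~\ref{thm:none}, this gives the following.

\begin{corollary}
Let $T$ be a consistent theory obtained from $\PF_0$ by adding identities. If one of the identities is nontrivial, then $T$ has a complete, decidable, $\omega$-stable model-companion. Otherwise $T$ has no model-companion, and the theory of its existentially closed models is $\Pi^1_1$-complete.
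\end{corollary}

\begin{thebibliography}{99}

\bibitem{BG} A.~Braverman and D.~Gaitsgory, \emph{Poincar\'e--Birkhoff--Witt theorem for quadratic algebras of Koszul type}, J. Algebra \textbf{181} (1996), 315--328.

\bibitem{CF} P.~Cartier and D.~Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer, 1969.

\bibitem{Cohn} P.~M. Cohn, \emph{The embedding of firs in skew fields}, Proc. London Math. Soc. (3) \textbf{23} (1971), 193--213.

\bibitem{ES} P.~Eklof and G.~Sabbagh, \emph{Model-completions and modules}, Ann. Math. Logic \textbf{2} (1971), 251--295.

\bibitem{Farkas} D.~R. Farkas, \emph{Poisson polynomial identities}, Comm. Algebra \textbf{26} (1998), 401--416.

\bibitem{Froberg} R.~Fr\"oberg, \emph{Determination of a class of Poincar\'e series}, Math. Scand. \textbf{37} (1975), 29--39.

\bibitem{HW} J.~Hirschfeld and W.~H. Wheeler, \emph{Forcing, arithmetic, division rings}, Lecture Notes in Math. 454, Springer, 1975.

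\bibitem{Hodges} W.~Hodges, \emph{Model theory}, Cambridge University Press, 1993.

\bibitem{Kolchin} E.~R. Kolchin, \emph{Differential algebra and algebraic groups}, Academic Press, 1973.

\bibitem{LM} O.~Le\'on S\'anchez and R.~Moosa, \emph{Commutative bidifferential algebra}, arXiv:2111.03475.

\bibitem{LS} O.~Le\'on S\'anchez and S.~J. Sierra, \emph{A Poisson basis theorem for symmetric algebras of infinite-dimensional Lie algebras}, arXiv:2008.02845.

\bibitem{Macintyre} A.~Macintyre, \emph{On algebraically closed groups}, Ann. of Math. (2) \textbf{96} (1972), 53--97.

\bibitem{Matsumura} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{McGrail} T.~McGrail, \emph{The model theory of differential fields with finitely many commuting derivations}, J. Symbolic Logic \textbf{65} (2000), 885--913.

\bibitem{Pierce} D.~Pierce, \emph{Fields with several commuting derivations}, J. Symbolic Logic \textbf{79} (2014), 1--19.

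\bibitem{Robinson} J.~Robinson, \emph{Definability and decision problems in arithmetic}, J. Symbolic Logic \textbf{14} (1949), 98--114.

\bibitem{Weibel} C.~A. Weibel, \emph{An introduction to homological algebra}, Cambridge University Press, 1994.

\bibitem{Weinstein} A.~Weinstein, \emph{The local structure of Poisson manifolds}, J. Differential Geom. \textbf{18} (1983), 523--557.

\end{thebibliography}

\end{document}
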